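\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\title[Alternating Divisoriality from Gauss Valuations]
{Alternating Divisoriality in B\'ezout Domains\\ from Gauss Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran and Nguyen showed that a prime can be alternately divisorial and
nondivisorial along a bi-infinite chain of B\'ezout domains, and that both
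behaviors occur at the limits of such alternating chains.  We give short,
self-contained proofs of their two theorems, using Gauss valuations of rank
one.  We also obtain all four limit behaviors from one initial pair, with
B\'ezout limit rings.
\end{abstract}

\maketitle

\section{Background and main results}

A prime ideal of a Pr\"ufer domain may gain or lose divisoriality when it is
extended to an overring.  Problem~12 of \cite{CFFG} asks whether this can
happen at every step of an infinite chain, and what can then be said at the
limit.  We first fix the terminology.

Let $R$ be a domain with quotient field $K$, and let $I$ be a nonzero
fractional ideal.  Write
\[
 (R:I)=\{z\in K:zI\subseteq R\},\qquad I^v=(R:(R:I)).
\]
One always has $I\subseteq I^v$, and $I$ is \emph{divisorial in $R$} if
equality holds.  The domain $R$ is \emph{B\'ezout} if its finitely generated
ideals are principal; such a domain is Pr\"ufer.

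For the theory of divisorial primes in Pr\"ufer domains, see
\cite{HP,FHP,FHL}, and for their behavior under a change of ring, see
\cite{Lucas15,Lucas17}.  The problem concerns a Pr\"ufer domain $R_0$ with a
nonzero prime $P$, and it has two parts.

\begin{enumerate}[label=\textup{(\alph*)}]
 \item Can there be rings
 $R_0\subsetneq R_1\subsetneq\cdots\subsetneq(R_0)_P$ such that $PR_m$ is
 divisorial in $R_m$ precisely for even $m$?  Is the extension of $P$ to
 $\bigcup_mR_m$ then divisorial?
 \item Can there be rings $R_0\supsetneq R_1\supsetneq\cdots$, whose
 intersection has the same quotient field as $R_0$, such that $P\cap R_m$ is
 divisorial in $R_m$ precisely for even $m$?  Is the contraction of $P$ to
 $\bigcap_mR_m$ then divisorial?
\end{enumerate}

Tran and Nguyen \cite{TN} settled both parts, and we know of no other
solution.  Our purpose is to give a simpler proof of their main theorem,
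\cite[Theorem~1.1]{TN}, which is the following.

\begin{theorem}[Bilateral chain]\label{thm:main}
There are a field $K$, a nondiscrete rank-one valuation ring $A$ of $K$ with
maximal ideal $M$, and a family $(S_j)_{j\in\Z}$ of proper B\'ezout subrings
of $A$ with quotient field $K$, such that the following hold for
$Q_j=M\cap S_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The family is strictly increasing.
 \item Each $Q_j$ is a nonzero prime, and $Q_\ell\cap S_j=Q_j$ and
 $Q_jS_\ell=Q_\ell$ for $j\leq\ell$.
 \item The localization $(S_0)_{Q_0}$ equals $A$.
 \item $Q_j$ is divisorial in $S_j$ precisely for even $j$.
 \item Both $S^+=\bigcup_{j\geq0}S_j$ and $S^-=\bigcap_{j\leq0}S_j$ are
 B\'ezout with quotient field $K$, and $S^+\subsetneq A$.  One has
 $M\cap S^+=Q_0S^+$ and $M\cap S^-=Q_0\cap S^-$, and these primes are
 nondivisorial in $S^+$ and $S^-$, respectively.
\end{enumerate}
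\end{theorem}

With $P=Q_0$, the chains $(S_m)_{m\geq0}$ and $(S_{-m})_{m\geq0}$ are as in
(a) and (b), and their limit primes are nondivisorial.  Small changes produce
divisorial limits.

\begin{theorem}[Four limit behaviors]\label{thm:limits}
There is a single pair $(R_0,P)$ from which start two chains as in
\textup{(a)} and two chains as in \textup{(b)}, one of each kind with a
divisorial limit prime and the other with a nondivisorial one.  All stages
and all four limit rings are B\'ezout, and each has localization $(R_0)_P$ at
the prime induced by $P$.
\end{theorem}

This contains \cite[Theorem~1.2]{TN} and slightly strengthens it.  There, the
descending chain with a divisorial limit has a different initial pair, and
its intersection is not Pr\"ufer (Remark~\ref{rem:comparison}).

The layout of our chain is taken from \cite{TN}.  Sequences of valuation rings
$(W_{i,m})_{m\geq1}$ force membership in valuation rings $B_i\subset A$; they
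are removed one at a time, and one sequence is kept throughout.  In \cite{TN}
the $W_{i,m}$ have rank two and come from embeddings into a Laurent series
field.  Each needs its own test element, which must be checked against all
the others before the ideal quotients can be computed.

We use different rings $W_{i,m}$, which have \emph{rank one} and are defined
by a minimum formula.  The odd stages then follow from the archimedean
property alone, by an argument that \cite{TN} applies to the valuation of $A$.
At an even stage the prime is an intersection of principal ideals $x^sR$, a
device found in \cite[Section~4]{FHL}.  Strictness of the chain follows from
the alternation, and one identity gives the B\'ezout property, the
localization and the extension of primes, with no use of flatness.  For the
divisorial descending limit, \cite{TN} builds a second chain over a field of
cardinality $\aleph_\omega$ and pulls it back.  We only intersect each stage
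of the first chain with finitely many further valuation rings.

Sections~\ref{sec:prelim}--\ref{sec:limits} prove Theorem~\ref{thm:main}.
Sections~\ref{sec:up} and~\ref{sec:down} give the two modifications needed for
Theorem~\ref{thm:limits}.  No result from the references is used in the
proofs.

\section{Preliminaries}\label{sec:prelim}

The first lemma supplies the B\'ezout property, the localization and the
extension of primes.  Its B\'ezout part and the choice of a general constant
are known; see \cite{OR} and \cite[Lemma~2.1]{TN}.

\begin{lemma}[Intermediate rings]\label{lem:rings}
Let $D$ be the intersection of countably many valuation rings of a field $K$,
all containing $\CC$.  Let $A$ be a valuation ring of $K$ with maximal ideal
$M$, and let $D\subseteq R\subseteq S\subseteq A$ be rings.  Then $R$ is
B\'ezout with quotient field $K$, and
\[
 R_{M\cap R}=A,\qquad (M\cap R)S=M\cap S.
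\]
\end{lemma}

\begin{proof}
Let $z\in K$.  The maximal ideal of a valuation ring containing $\CC$ contains
$z-c$ for at most one $c\in\CC$.  As $\CC$ is uncountable, we can choose
$c\neq z$ so that $z-c$ avoids the maximal ideals of all the rings defining
$D$.  Then
\[
 b=\frac1{z-c}\in D,\qquad a=zb=1+cb\in D.
\]
Since $z=a/b$, the quotient field of $R$ is $K$.  Since $1=(z-c)b$, we have
$R+zR=(z-c)R$.  Taking $z=y/x$ with $x,y\in R$ and $x\neq0$ shows that $xR+yR$
is principal, so $R$ is B\'ezout.

If $z\in A$, then $b$ is a unit of $A$, so $z=a/b\in R_{M\cap R}$.  If
$z\in M\cap S$, then $a=zb\in M\cap R$, so $z=a(z-c)\in(M\cap R)S$.  The two
opposite inclusions are clear.
\end{proof}

We also recall two standard facts.  First, a nonzero ideal of the form
$Q=\bigcap_{s\geq1}x^sR$ is divisorial in $R$.  Indeed, $x^{-s}\in(R:Q)$ gives
$Q^v\subseteq x^sR$ for every $s$.

The second is the classical $D+M$ construction.  Let $V=L+N$ be a valuation
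ring of $K$, where $N$ is its maximal ideal and $L$ is a subfield.  Let $O$ be
a discrete valuation ring of $L$ with uniformizer $x$.  Then $O+N$ is a
valuation ring of $K$, the composite of $V$ and $O$.  Since $xN=N$ and the sum
$L+N$ is direct, its maximal ideal is $xO+N=x(O+N)$, and
\begin{equation}\label{eq:powers}
 \bigcap_{s\geq1}x^s(O+N)=\Bigl(\bigcap_{s\geq1}x^sO\Bigr)+N=N.
\end{equation}

\section{The field and the Gauss valuations}\label{sec:valuations}

Let $k$ be any field containing $\CC$.  One may take $k=\CC$ until
Section~\ref{sec:down}.  Let $\Lambda=\Z\cup\{\infty\}$, with $\infty$ larger
than every integer, and choose distinct numbers $c_i\in\CC$ for
$i\in\Lambda$.  Put
\[
 F=k(X),\qquad x_i=X-c_i,\qquad O_i=k[X]_{(x_i)},
\]
and let $u_i$ be the $x_i$-adic valuation of $F$, whose ring is $O_i$.

Let $K=\bigcup_{s\geq1}F(T^{1/s})$ be the quotient field of the ring
$F[T^{\Q}]$ of finite sums $\sum a_rT^r$, where $r\in\Q$ and $a_r\in F$.  For
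$i\in\Lambda$ and integers $m\geq1$, define
\begin{equation}\label{eq:gauss}
 \nu\Bigl(\sum a_rT^r\Bigr)=\min_{a_r\neq0}r,\qquad
 w_{i,m}\Bigl(\sum a_rT^r\Bigr)=\min_{a_r\neq0}\bigl(mr+u_i(a_r)\bigr).
\end{equation}
These are the usual Gauss valuations, and they extend to $\Q$-valued
valuations of $K$ that are trivial on $k$.  (To see that $w_{i,m}$ is additive
on products, take in each factor the term of least exponent among those
attaining the minimum.  Every other product of two terms with the same total
exponent has larger value.)

Let $A$ be the ring of $\nu$ and $M$ its maximal ideal.  The value group is
$\Q$, so $A$ is nondiscrete of rank one, and $A=F+M$.  Let $W_{i,m}$ be the
ring of $w_{i,m}$, and put
\[
 B_i=O_i+M\subsetneq A,\qquad C_i=\bigcap_{m\geq1}W_{i,m}.
\]
By \eqref{eq:gauss}, every $C_i$ contains $k[X]$ and all the roots $T^{1/s}$,
and $x_n$ is a unit of $C_i$ for $n\neq i$.

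\begin{lemma}[Lowest terms]\label{lem:lowest}
Let $z\in K$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $z\in B_i$ if and only if $z\in W_{i,m}$ for all large $m$.  In
 particular, $C_i\subseteq B_i$.
 \item If $z\in A$, then $z\in C_i$ for all but finitely many $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $z=f/g$ with nonzero $f,g\in F[T^{\Q}]$.  Let $aT^r$ be the
quotient of their terms of least exponent.  Then $\nu(z)=r$, and $z\in a+M$ if
$r=0$.  Whenever these two terms attain the minima defining $w_{i,m}(f)$ and
$w_{i,m}(g)$, we have
\begin{equation}\label{eq:lowest}
 w_{i,m}(z)=mr+u_i(a).
\end{equation}
For fixed $i$, this happens for all large $m$.  The right side is eventually
nonnegative exactly when $r>0$, or $r=0$ and $a\in O_i$.  This proves (a).

For all but finitely many $i$, the valuation $u_i$ vanishes on every nonzero
coefficient of $f$ and $g$.  Then \eqref{eq:lowest} holds for every $m$, with
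$u_i(a)=0$.  This proves (b).
\end{proof}

\section{The bilateral chain}\label{sec:chain}

For $n\in\Z$, define
\begin{equation}\label{eq:chain}
 H_n=\bigcap_{n<i\leq\infty}C_i,\qquad
 S_{2n}=B_n\cap H_n,\qquad S_{2n+1}=H_n,
\end{equation}
and let $D=\bigcap_{i\in\Lambda}C_i$.  Since $S_{2n-1}=C_n\cap H_n$ and
$C_i\subseteq B_i$ for every $i$, we have
\begin{equation}\label{eq:nested}
 D\subseteq S_j\subseteq S_{j+1}\subseteq C_\infty\subsetneq A
 \qquad(j\in\Z).
\end{equation}
The ring $D$ is the intersection of the countable family $(W_{i,m})$, so
Lemma~\ref{lem:rings} applies to all rings between $D$ and $A$.  All these
rings contain the roots $T^{1/s}$.

\section{The two divisoriality tests}\label{sec:tests}

In this section $R$ is a subring of $A$ with quotient field $K$ that contains
$T^{1/s}$ for every $s\geq1$, and $Q$ is its nonzero prime $M\cap R$.

\begin{proposition}[Odd stages]\label{prop:odd}
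If $R\subseteq H$, where $H$ is an intersection of some of the rings
$W_{i,m}$, then $(R:Q)\subseteq H$.  If $R=H$, then $Q$ is nondivisorial.
\end{proposition}

\begin{proof}
Let $z\in(R:Q)$.  Then $zT^{1/s}\in H$ for every $s$, so
$w_{i,m}(z)\geq-m/s$ for each $W_{i,m}$ in the intersection.  Letting
$s\to\infty$ gives $z\in H$.  If $R=H$, it follows that $1\in Q^v\setminus Q$.
\end{proof}

\begin{proposition}[Even stages]\label{prop:even}
If $R=B_n\cap H$, where $n\in\Lambda$ and $H$ is a subring of $K$ in which
$x_n$ is a unit, then $Q$ is divisorial.
\end{proposition}

\begin{proof}
By \eqref{eq:powers} and the inclusion $M\subseteq B_n$,
\[
 \bigcap_{s\geq1}x_n^sR=\Bigl(\bigcap_{s\geq1}x_n^sB_n\Bigr)\cap H
 =M\cap H=Q.\qedhere
\]
\end{proof}

\section{The union and the intersection}\label{sec:limits}

\begin{proposition}\label{prop:limits}
The limit rings are $S^+=C_\infty$ and $S^-=D$.
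\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lowest}(b), each element of $C_\infty\subseteq A$ lies in
$H_n$ for large $n$.  With \eqref{eq:nested}, this gives $S^+=C_\infty$.  Also
$S^-=\bigcap_{n<0}H_n=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rings $S_j$, $S^+$ and $S^-$ contain $D$ and are proper subrings of $A$.
By Lemma~\ref{lem:rings}, they are B\'ezout with quotient field $K$, and
\[
 (S_0)_{Q_0}=A,\qquad Q_jS_\ell=Q_\ell\quad(j\leq\ell),\qquad
 Q_0S^+=M\cap S^+.
\]
Each $Q_j$ is a prime containing $T$, and the contraction formulas in (ii)
and (v) are immediate from $Q_j=M\cap S_j$.

Propositions~\ref{prop:odd} and~\ref{prop:even}, with $H=H_n$, give (iv).  If
$S_j=S_{j+1}$, then $Q_j=Q_{j+1}$, which contradicts (iv); so
\eqref{eq:nested} gives (i).  Finally, $S^+=C_\infty$ and $S^-=D$ are
intersections of rings $W_{i,m}$, so Proposition~\ref{prop:odd} shows that
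both limit primes are nondivisorial.
\end{proof}

\section{An ascending chain with a divisorial limit}\label{sec:up}

Following \cite[Section~8]{TN}, we now discard the rings $W_{\infty,m}$ one by
one.  For $n\geq0$, put
\[
 \widetilde H_n=\bigcap_{n<i<\infty}C_i\ \cap\ \bigcap_{m>n}W_{\infty,m},
 \qquad \widetilde S_{2n}=B_n\cap\widetilde H_n,
 \qquad \widetilde S_{2n+1}=\widetilde H_n.
\]

\begin{proposition}\label{prop:up}
The rings $\widetilde S_j$ increase strictly from $\widetilde S_0=S_0$, and
$M\cap\widetilde S_j$ is divisorial in $\widetilde S_j$ precisely for even
$j$.  Their union is $B_\infty$, in which $M$ is divisorial.
\end{proposition}

\begin{proof}
We have $\widetilde H_0=H_0$, and the rings increase because
$\widetilde H_n\subseteq C_{n+1}\cap\widetilde H_{n+1}
\subseteq\widetilde S_{2n+2}$.  By Lemma~\ref{lem:lowest}(a), they lie in
$B_\infty$.  By both parts of that lemma, each element of $B_\infty$ lies in
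$\widetilde H_n$ for large $n$.  Thus the union is $B_\infty$.

Propositions~\ref{prop:odd} and~\ref{prop:even}, with $H=\widetilde H_n$, give
the alternation and hence the strictness.  Proposition~\ref{prop:even}, with
$n=\infty$ and $H=A$, shows that $M$ is divisorial in $B_\infty$.
\end{proof}

\section{A descending chain with a divisorial limit}\label{sec:down}

Take $k=\CC(Y)$.  The valuation ring $B_i$ has maximal ideal
$x_iB_i=x_iO_i+M$, and $B_i=k+x_iB_i$.  A second use of the $D+M$ construction
therefore gives valuation rings $V_i$ of $K$, containing $\CC$ and $M$, with
\begin{equation}\label{eq:V}
 V_i=\CC[Y]_{(Y)}+x_iB_i,\qquad \bigcap_{s\geq1}Y^sV_i=x_iO_i+M.
\end{equation}
For $n\leq0$, put
\[
 \widehat H_n=H_n\cap\bigcap_{n<i<0}V_i,\qquad
 \widehat S_{2n}=B_n\cap\widehat H_n,\qquad
 \widehat S_{2n+1}=\widehat H_n,
\]
where an empty intersection imposes no condition.  Let
$\widehat D=D\cap\bigcap_{i<0}V_i$.  This is again a countable intersection of
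valuation rings containing $\CC$, and it contains every $T^{1/s}$.  So
Lemma~\ref{lem:rings} and Section~\ref{sec:tests} apply to all rings between
$\widehat D$ and $A$.

\begin{proposition}\label{prop:down}
The rings $\widehat S_0,\widehat S_{-1},\dots$ decrease strictly from
$\widehat S_0=S_0$, and $M\cap\widehat S_j$ is divisorial in $\widehat S_j$
precisely for even $j$.  Their intersection is $\widehat D$, in which
$M\cap\widehat D$ is divisorial.
\end{proposition}

\begin{proof}
We have $\widehat H_0=H_0$ and
$\widehat H_{n-1}\subseteq C_n\cap\widehat H_n\subseteq\widehat S_{2n}$.  So
the rings decrease, with intersection $\bigcap_n\widehat H_n=\widehat D$.
Strictness will follow from the alternation.

For $i\neq n$, the element $x_n=(c_i-c_n)+x_i$ is a unit of $V_i$, since
$c_i-c_n\in\CC^\times$ and $x_i$ lies in the maximal ideal of $V_i$.  Thus
$x_n$ is a unit of $\widehat H_n$, and Proposition~\ref{prop:even} settles the
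even stages.

For an odd stage, let $Q=M\cap\widehat H_n$ and $g=\prod_{n<i<0}x_i$, an empty
product being $1$.  Then $g\in H_n\setminus M$.  For $n<i<0$ we have
$H_n\subseteq B_i$, so $gH_n\subseteq x_iB_i\subseteq V_i$.  By
Proposition~\ref{prop:odd},
\[
 g\,(\widehat H_n:Q)\subseteq gH_n\subseteq\widehat H_n.
\]
Hence $g\in Q^v\setminus Q$, and $Q$ is nondivisorial.

Finally, $Y$ is a unit of $D$, and $\bigcap_{i<0}x_iO_i=0$ because a nonzero
rational function has only finitely many zeros.  By \eqref{eq:V},
\[
 \bigcap_{s\geq1}Y^s\widehat D=D\cap\bigcap_{i<0}(x_iO_i+M)
 =D\cap M=\widehat D\cap M.
\]
So the limit prime is divisorial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Take $k=\CC(Y)$ and $(R_0,P)=(S_0,Q_0)$, and consider the four chains
\[
 (S_m)_{m\geq0},\qquad(\widetilde S_m)_{m\geq0},\qquad
 (S_{-m})_{m\geq0},\qquad(\widehat S_{-m})_{m\geq0}.
\]
Every stage or limit ring $R$ lies between $\widehat D$ and
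$B_\infty\subsetneq A$.  By Lemma~\ref{lem:rings}, it is B\'ezout with
quotient field $K$, the extension or contraction of $P$ to $R$ is $M\cap R$,
and $R_{M\cap R}=A=(R_0)_P$.  The remaining assertions are contained in
Theorem~\ref{thm:main} and Propositions~\ref{prop:up} and~\ref{prop:down}.
\end{proof}

\begin{remark}\label{rem:comparison}
In \cite[Section~10]{TN}, the limit prime is the maximal ideal of a valuation
ring with residue field $F_0(t)$, and all elements of the limit ring have
residues in $F_0$.  The localization at that prime thus contains neither $t$
nor $t^{-1}$, so that limit ring is not Pr\"ufer.
Proposition~\ref{prop:down} shows that a divisorial limit in part (b) of the
problem is possible without leaving the class of B\'ezout domains.
\end{remark}

\end{document}
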